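# The Bourgain–Kahane theorem by one step of Newton's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Kahane proved that a unimodular VMO function on the circle lies in the Sobolev space $H^s$, $s>0$, as soon as its analytic part does. We give a short, self-contained proof that treats all $s>0$ at once. It rests on the identity $f=2p-p^2\bar f+\bar f(f-p)^2$, valid whenever $|f|=1$, with $p$ a de la Vallée Poussin mean of $f$.

## 1. Introduction

The circle $\mathbb T$ carries normalized Lebesgue measure. Write $g_I$ for the mean of $g$ on an arc $I$, and put
$$\|g\|_*=\sup_I\frac1{|I|}\int_I|g-g_I|,$$
where $I=\mathbb T$ is allowed. As in [1], VMO is the closure of the continuous functions for this BMO seminorm. Since $\|g\|_*\le2\|g\|_\infty$, it is also the closure of the trigonometric polynomials.

Throughout, $f\sim\sum_{n\in\mathbb Z}a_ne^{int}$ is measurable and $|f|=1$ almost everywhere.

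**Theorem** (Bourgain–Kahane [1, Théorèmes 1–3]). *Let $s>0$. If $f$ is continuous, or more generally $f\in\mathrm{VMO}$, then*
$$\sum_{n>0}n^{2s}|a_n|^2<\infty\quad\Longrightarrow\quad\sum_{n\in\mathbb Z}|n|^{2s}|a_n|^2<\infty .$$

### Previous work

The case $s=1/2$ answers a question of Brezis. It arose from his formula $\deg f=\sum n|a_n|^2$ for unimodular $f\in H^{1/2}$ [2]. Kahane's survey [4] gives the history.

The proof in [1], which is the simplest earlier proof of the full statement known to me, has four parts.

- For $s=1/2$, one mollifies $f$, restores unimodularity with a conjugate outer function, and applies VMO degree theory and Brezis's formula.
- For $1/2<s<1$, one lifts $f=e^{i\varphi}$ and uses specially built kernels to bound the asymmetry of the spectrum by a cubic double integral of $\varphi$.
- For $s<1/2$, and for VMO, one combines these constructions with the $L^\infty\to\mathrm{BMO}$ bound for the Hilbert transform and a Littlewood–Paley description of Besov norms.
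- For $s\ge1$, there is a further argument using a Sobolev lifting theorem.

There is also an older, operator-theoretic approach to implications of this type, due to Peller and Khrushchev [6]; see also [5, Chapter 7] and Volberg and Tolokonnikov [7]. It compares the Hankel operators with symbols $f$ and $\bar f$, and applies to $H^{1/2}$ and many other subspaces of BMO. For VMO symbols it relies on the compactness criterion for Hankel operators and the Fredholm theory of Toeplitz operators.

### What is new

The contribution of this note is the following inequality and the proof of the theorem that it gives. For integers $N\ge0$, set
$$E(N)=\Big(\sum_{|n|>N}|a_n|^2\Big)^{1/2},\qquad E_+(N)=\Big(\sum_{n>N}|a_n|^2\Big)^{1/2},\qquad \delta_N=\inf_q\|f-q\|_*,$$
where $q$ runs over the trigonometric polynomials of degree at most $N$. Thus $f\in\mathrm{VMO}$ means exactly that $\delta_N\to0$.

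**Proposition.** *For every unimodular $f$ and every $N\ge0$,*
$$E(5N)\le 10\,E_+(N)+18\,\delta_N^{1/4}\,E(N).\tag{1}$$

The theorem follows by summing (1) over $N=5^k$. There is no case distinction on $s$. The proof uses no degree, lifting, outer function, Hilbert transform estimate, Besov space or operator theory. For continuous $f$, it needs only Parseval's identity and the Fejér kernel. For VMO it also needs one stopping-time lemma, proved in full below.

Section 4 recovers the quantitative statements of [1] and extends the theorem to all nondecreasing doubling weights.

The ingredients are classical. Identity (3) below is the error formula for Newton's iteration $p\mapsto2p-p^2\bar f$ for the reciprocal $1/\bar f=f$. The lemma is a weak form of the well-known inequality $\|g\|_4^2\le C\|g\|_*\|g\|_2$ for mean-zero $g$, and its proof is the Calderón–Zygmund stopping time [3]. The idea of absorbing a higher-order term by means of a small BMO factor already appears in [1].

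## 2. Proof of the proposition

Let $F_N(t)=\sum_{|n|<N}(1-|n|/N)e^{int}$ be the Fejér kernel. For $N\ge1$, let $V_N=2F_{2N}-F_N$ be the de la Vallée Poussin kernel, and put $V_0=1$. Then $\|V_N\|_1\le3$. The Fourier coefficients of $V_N$ lie in $[0,1]$, equal $1$ for $|n|\le N$, and vanish for $|n|>2N$.

Put $p=V_N*f$ and $r=f-p$. Then $p$ is a trigonometric polynomial of degree at most $2N$, and
$$\|p\|_\infty\le3,\qquad\|r\|_\infty\le4,\qquad\int r=0,\qquad\|r\|_2\le E(N).\tag{2}$$

### The main step

Since $f\bar f=1$, we have $\bar f(f-p)^2=f-2p+p^2\bar f$. That is,
$$f=2p-p^2\bar f+\bar f\,r^2.\tag{3}$$

Let $Q$ be the orthogonal projection of $L^2$ onto the frequencies $n<-5N$, and let $u=\sum_{n>N}a_ne^{int}$. Clearly $Qp=0$. All frequencies of $\bar f-\bar u$ are at least $-N$, and all frequencies of $p^2$ are at least $-4N$. Hence $Q(p^2\bar f)=Q(p^2\bar u)$.

Applying $Q$ to (3) therefore gives
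$$\|Qf\|_2\le\|p^2\bar u\|_2+\|r^2\|_2\le9E_+(N)+\|r^2\|_2 .$$
Since $E(5N)\le\|Qf\|_2+E_+(N)$, we obtain
$$E(5N)\le10E_+(N)+\|r^2\|_2.\tag{4}$$

If $f$ is continuous, then $\|r^2\|_2\le\|r\|_\infty E(N)$, and $\|r\|_\infty\to0$ as $N\to\infty$ by Fejér's theorem. This is (1) with a different factor tending to zero, which is all that Section 3 needs. For general $f$ we use the following lemma.

### The remainder

**Lemma.** *If $|g|\le1$ and $\int g=0$, then $\displaystyle\int|g|^4\le20\,\|g\|_*^{1/2}\int|g|^2$.*

*Proof.* Put $\lambda=\|g\|_*^{1/4}$. We may assume $\lambda>0$. Since $g$ has mean zero, $\int|g|\le\min(1,\lambda^4)\le\lambda$.

Consider the maximal dyadic arcs $I$ on which the mean of $|g|$ exceeds $\lambda$. They are disjoint, and none is $\mathbb T$. Outside their union, $|g|\le\lambda$ a.e. by Lebesgue's differentiation theorem, so there $|g|^4\le\lambda^2|g|^2$.

For each such $I$, the mean of $|g|$ on the parent arc is at most $\lambda$, so $|g_I|\le2\lambda$. The function $t^4$ is $4$-Lipschitz on $[0,1]$, so $|g|^4\le|g_I|^4+4|g-g_I|$. Consequently
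$$\int_I|g|^4\le(16\lambda^4+4\lambda^4)|I|\le20\lambda^2\int_I|g|^2 .$$
The last step is Cauchy–Schwarz, since the mean of $|g|$ on $I$ exceeds $\lambda$. Adding the contributions of the arcs and of their complement proves the lemma. ∎

If $q$ is a trigonometric polynomial of degree at most $N$, then $r=(f-q)-V_N*(f-q)$. By Fubini's theorem and translation invariance, $\|V_N*h\|_*\le3\|h\|_*$ for all bounded $h$. Hence $\|r\|_*\le4\delta_N$.

By (2), the lemma applies to $g=r/4$, and it gives
$$\|r^2\|_2^2\le320\,\delta_N^{1/2}\|r\|_2^2\le\big(18\,\delta_N^{1/4}E(N)\big)^2 .$$
Together with (4), this proves (1). ∎

## 3. Proof of the theorem

For $k\ge0$, put $x_k=5^{ks}E(5^k)$ and $y_k=5^{ks}E_+(5^k)$. Then
$$\sum_kx_k^2=\sum_{|n|\ge2}|a_n|^2\sum_{k\ge0:\ 5^k<|n|}5^{2ks}\ \asymp\ \sum_{|n|\ge2}|n|^{2s}|a_n|^2,$$
with constants depending only on $s$. In the same way, $\sum_ky_k^2\asymp\sum_{n\ge2}n^{2s}|a_n|^2$. So we must show that $y\in\ell^2$ implies $x\in\ell^2$.

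Since $\delta_N\to0$, there is $k_0$ such that $18\cdot5^s\,\delta_N^{1/4}\le\frac12$ for all $N\ge5^{k_0}$. For $k\ge k_0$, inequality (1) gives $x_{k+1}\le10\cdot5^sy_k+\frac12x_k$, and so
$$x_{k+1}^2\le200\cdot5^{2s}y_k^2+\tfrac12x_k^2 .$$
Sum over $k_0\le k\le K$ and move the finite sum $\frac12\sum x_k^2$ to the left. This yields
$$\sum_{k=k_0}^Kx_k^2\le2x_{k_0}^2+400\cdot5^{2s}\sum_{k\ge k_0}y_k^2.\tag{5}$$
Letting $K\to\infty$ completes the proof. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### Brezis's inequality

Let $f\in\mathrm{VMO}$ and suppose $\sum_{n>0}n|a_n|^2<\infty$. The theorem gives $f\in H^{1/2}$. Brezis's formula $\deg f=\sum n|a_n|^2$ [2] then applies and yields
$$\sum_{n\in\mathbb Z}|n||a_n|^2=2\sum_{n>0}n|a_n|^2-\deg f .$$
This contains the inequality Brezis asked for [4, Question 5], and the bound (25) of [1] for maps of degree zero.

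### A uniform bound for small oscillation

It is remarked in [1] that, when $\|f\|_*$ is small, the two-sided sum is bounded in terms of the one-sided sum alone. We obtain a linear bound, without assuming $f\in\mathrm{VMO}$.

**Corollary 1.** *Let $s>0$. If $\|f\|_*\le(36\cdot5^s)^{-4}$, then*
$$\sum_{n\in\mathbb Z}|n|^{2s}|a_n|^2\le C_s\sum_{n>0}n^{2s}|a_n|^2,$$
*where $C_s$ depends only on $s$.*

*Proof.* Since $\delta_N\le\|f\|_*$ for all $N$, inequality (5) holds with $k_0=0$. It remains to bound $x_0^2+|a_1|^2+|a_{-1}|^2$, which equals $E(0)^2$. Inequality (1) with $N=0$ gives $E(0)\le10E_+(0)+\frac12E(0)$. Hence $E(0)^2\le400\sum_{n>0}|a_n|^2$. ∎

### General weights

The next statement includes weights that grow arbitrarily slowly, such as $\log(1+t)$, which are not treated in [1].

**Corollary 2.** *Let $w:[1,\infty)\to(0,\infty)$ be nondecreasing, with $w(5t)\le Dw(t)$ for some constant $D$. If $f\in\mathrm{VMO}$ and $A:=\sum_{n>0}w(n)|a_n|^2<\infty$, then $\sum_{n\ne0}w(|n|)|a_n|^2<\infty$.*

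*Proof.* By (1), there is $k_0$ such that
$$E(5^{k+1})^2\le200E_+(5^k)^2+\frac1{2D}E(5^k)^2\qquad(k\ge k_0).\tag{6}$$
Fix $M>0$. Put $W_k=\min(w(5^k),M)$ for $k\ge k_0$, and $W_{k_0-1}=0$. Let
$$b_j=\sum_{5^j<|n|\le5^{j+1}}|a_n|^2,\qquad S=\sum_{j\ge k_0}W_jb_j\le M .$$
Multiply (6) by $W_k-W_{k-1}\ge0$, sum over $k\ge k_0$, and interchange the sums. The result is
$$\sum_{j>k_0}W_{j-1}b_j\le200A+\frac S{2D}.$$
Since $W_j\le DW_{j-1}$ for $j>k_0$, and $b_{k_0}\le1$, the left side is at least $(S-w(5^{k_0}))/D$. Hence $S\le2w(5^{k_0})+400DA$.

Letting $M\to\infty$ gives $\sum_jw(5^j)b_j<\infty$. Finally, $w(|n|)\le Dw(5^j)$ when $5^j<|n|\le5^{j+1}$. ∎
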